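# Optimal Decay of Viscous Contact Waves for Large Data of Finite Entropy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Weak viscous contact waves of the one-dimensional full compressible Navier–Stokes equations are shown to be stable for arbitrarily large measurable data of finite relative entropy whose density is bounded away from zero. No derivative of the data, no upper bound for the density and no pointwise bound for the temperature is assumed. If the anti-derivatives of the initial perturbation are bounded, the solution converges uniformly to the fixed Eulerian profile at the optimal rate $t^{-1/2}$. The constant in this estimate depends only on the entropy, the lower density bound and the bound for the anti-derivatives. This extends a theorem of Li and Liu for integrable perturbations in $H^3\times H^2\times H^2$.

## 1. Introduction

We consider the Cauchy problem for a viscous heat-conducting ideal gas on the line:
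$$
\begin{cases}
\rho_t+(\rho u)_x=0,\\
(\rho u)_t+(\rho u^2+p)_x=\nu u_{xx},\\
(\rho E)_t+(\rho Eu+pu)_x=\big(\kappa\theta+\tfrac\nu2u^2\big)_{xx}.
\end{cases}\tag{1.1}
$$
Here $p=R\rho\theta$, $E=c_v\theta+u^2/2$ and $c_v=R/(\gamma-1)$, with constants $R,\nu,\kappa>0$ and $\gamma>1$. Put $c_p=\gamma c_v$ and $c=\kappa/c_p$. The positive end states form a contact discontinuity:
$$
u_\pm=u_*,\qquad R\rho_\pm\theta_\pm=p_*,\qquad \delta=|\theta_+-\theta_-|.
$$
We write $(\rho^\sharp,\theta^\sharp)(x)=(\rho_\pm,\theta_\pm)$ for $\pm x>0$. The fixed data are $R,\gamma,\nu,\kappa,\rho_-,\theta_-$.

For small Sobolev perturbations, viscous contact waves were studied in [HMX, HXY, HLM], and the rate $t^{-1/2}$ was reached in [LWX]. Convergence without a rate under large $H^1$ perturbations is due to Huang and Wang [HW]; see also [PSW, WZ]. Li and Liu [LL] recently obtained the rate $t^{-1/2}$ for large perturbations in $L^1\cap(H^3\times H^2\times H^2)$. For discontinuous data, well-posedness was studied in [Ho, JZ], and large-time behavior of small perturbations of a constant state in [WYZ, CHHN]. We prove the optimal rate toward a contact wave for large data with no regularity at all.

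### 1.1. Contact wave, initial data and anti-derivatives

Let $\tau=1+t$, and let $\Theta=\widehat\Theta(y/\sqrt\tau)$ be the monotone solution [vDP] of
$$
\Theta_t=\frac{cp_*}{R}\Big(\frac{\Theta_y}{\Theta}\Big)_y,\qquad \Theta(\pm\infty,t)=\theta_\pm .
$$
As in [HMX, LL], put
$$
V=\frac{R\Theta}{p_*},\qquad U=u_*+c\frac{\Theta_y}{\Theta},\qquad \bar X=\int_0^yV\,dy'+\int_0^tU(0,s)\,ds .
$$
The Eulerian contact wave is $\bar Q=(1/V,U,\Theta)\circ\bar X^{-1}$.

Let $\Phi(a)=a-\log a-1$. For measurable data with $\rho_0,\theta_0>0$ almost everywhere, define
$$
\mathcal E_0=\int_{\mathbb R}\rho_0\Big[(u_0-u_*)^2+\Phi\Big(\frac{\rho^\sharp}{\rho_0}\Big)+\Phi\Big(\frac{\theta_0}{\theta^\sharp}\Big)\Big]dx,
$$
$$
K_0=\sup_{x}\Big|\int_0^x\big(\rho_0-\rho^\sharp,\ \rho_0(u_0-u_*),\ R\rho_0\theta_0-p_*\big)\,dx'\Big| .
$$
A *weak solution* solves (1.1) in distributions for $t>0$, and its conserved quantities $(\rho,\rho u,\rho E)(t)$ tend to the data in $\mathcal D'(\mathbb R)$ as $t\to0$. We denote by $X(y,t)$ the position of the particle with mass label $y=\int_0^{X(y,0)}\rho_0\,dx$.

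### 1.2. Main result

**Theorem 1.1 (Stability and decay at finite entropy).** *For every $A\ge1$ there is $\delta_0(A)>0$, depending only on $A$ and the fixed data, with the following property. Suppose that $\delta\le\delta_0(A)$ and*
$$
\mathcal E_0\le A,\qquad \rho_0\ge A^{-1}.\tag{1.2}
$$
*Then (1.1) has a global weak solution such that:*

*(i) For every $t_0>0$ there is $C=C(A,t_0)$ with $C^{-1}\le\rho,\theta\le C$ and $\|(u_x,\theta_x)(t)\|_{L^2}\le C$ for $t\ge t_0$. Moreover, $(\rho,u,\theta)\circ X-(1/V,U,\Theta)\to0$ in $L^\infty(\mathbb R)$ as $t\to\infty$.*

*(ii) If in addition $K_0\le K<\infty$, then for $t\ge t_0$*
$$
\|(\rho,u,\theta)(t)-\bar Q(t)\|_{L^\infty}+\|p(t)-p_*\|_{L^\infty}\le C(A,K,t_0)\,(1+t)^{-1/2}.\tag{1.3}
$$

*If the initial perturbation of $\bar Q$ lies in $H^1$ and $\inf\theta_0>0$, these statements hold for the unique strong solution, which is global.*

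**Remark 1.2 (Comparison with [LL]).** The data in [LL, Theorem 1.1] satisfy (1.2), with a constant controlled by their bound $A$, and have $K_0<\infty$. Theorem 1.1 therefore contains their decay estimate and improves it in four respects.

- The data need no regularity. The density may be unbounded, and the temperature need not be bounded above or away from zero. The contact discontinuity itself is admissible, with $\mathcal E_0=K_0=0$.
- Integrability is replaced by boundedness of the anti-derivatives. For instance, $u_0-u_*=(1+|x|)^{-3/4}\sin x$ with $(\rho_0,\theta_0)=(\rho^\sharp,\theta^\sharp)$ is allowed.
- The threshold no longer depends on the $H^1$ norm of the density, a lower temperature bound or the conserved excess.
- The constant in (1.3) is uniform over the data class. In [LL] it depends on the complete datum.

**Remark 1.3 (Sharpness and limitations).** The exponent $1/2$ is optimal: [LL] prove a matching lower bound when an acoustic mass is nonzero. A lower bound for $\rho_0$ cannot be omitted, since the first inequality in (2.3) uses only the entropy bound and shows that regions of low density persist. We do not remove the smallness of $\delta$, and we do not claim uniqueness for rough data. The constant in (1.3) comes from a compactness argument and is not explicit.

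### 1.3. Notation and proof structure

After a Galilean transformation and a choice of units, $u_*=0$ and $R=\nu=p_*=\theta_-=1$. The change of time unit shifts the time origin of the profile. This alters $\bar Q$ by $O(\tau^{-1/2})$, so we keep $\tau=1+t$. Now $\Theta=V$, $V_t=U_y$ and $(\gamma-1)\kappa=\gamma c$. We take $\delta\le1/4$ and put
$$
\varsigma=\frac y{\sqrt\tau},\qquad g=\frac{\tau^{-1/2}}{1+\varsigma^2}.
$$
The values of $g$ at points a bounded distance apart are comparable. The Gaussian bounds for the profile [HLM] imply
$$
|\partial_y^k\partial_t^lV|\le C\delta g^{k+2l}\quad(k+l\ge1),\qquad |\partial_y^k\partial_t^lU|\le C\delta g^{k+2l+1}.\tag{1.4}
$$
In mass coordinates, with $v=1/\rho$, the system is
$$
v_t=u_y,\qquad u_t=\sigma_y,\qquad c_v\theta_t=\kappa h_y+\sigma u_y,\qquad \sigma=\frac{u_y-\theta}v,\quad h=\frac{\theta_y}v.\tag{1.5}
$$
Put $\Sigma=\sigma+1$ and $Z=(\phi,\psi,\zeta)=(v-V,u-U,\theta-V)$. The norm $\|\cdot\|$ is that of $L^2(\mathbb R)$.

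A *strong solution* has $Z\in C([0,T];H^1)$, $(\psi,\zeta)\in L^2(0,T;H^2)$, and $v,\theta$ between positive constants. We use the standard local theory [AKM, HW]: a unique strong solution exists for a time that depends only on $\|Z(0)\|_{H^1}$, $\inf v_0$ and $\inf\theta_0$.

Constants $C_*$ depend only on the fixed data. Constants $C$ and $c_0>0$ may also depend on a number $M=M(A)\ge A$, fixed in Proposition 3.2, but not on $T$ or $\delta$. The strength $\delta$ is always small in terms of $M$.

**Proof strategy.** Jumps of the density never disappear, so no estimate below uses a norm of $v_y$. Section 2 derives pointwise bounds from the entropy and controls finite differences of $v$. Section 3 estimates characteristic variables averaged at unit scale and closes the entropy bound. Section 4 bounds the anti-derivatives for all time and deduces the rate from two Liouville arguments, one at unit scale and one at the diffusive scale. Section 5 passes to rough data.

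Three ideas come from [LL]: the coordinate $\xi$, the Glimm-type interaction functional, and the use of the energies of the other families as barriers. The Liouville arguments replace the diffusion-wave expansion and kernel estimates used there.

## 2. Entropy and pointwise estimates

In Sections 2–4, $(v,u,\theta)$ is a strong solution on $[0,T]$ whose data satisfy (1.2). In particular, $v_0\le A$.

We use a reference temperature $\vartheta$. For $t\ge1$ it equals $V$. For $t<1$ it is the continuous time-independent function that equals $1$ for $y\le0$ and $\theta_+$ for $y\ge1$, and whose derivative on $(0,1)$ is a constant multiple of $v_0$. This choice will compensate for the missing lower bound on $v_0$. Put $z=\log(\theta/\vartheta)$ and
$$
\mathcal E(t)=\int\Big[u^2+\Phi\Big(\frac vV\Big)+\Phi\Big(\frac\theta V\Big)\Big]dy,\qquad D(t)=\int\Big(\frac{u_y^2}{v\theta}+\frac{z_y^2}{v}\Big)dy .
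$$
Until Proposition 3.2 we assume
$$
\mathcal E(t)+\int_0^tD\,ds\le M\qquad(0\le t\le T).\tag{2.1}
$$

### 2.1. Volume and temperature

**Lemma 2.1.** *For $0\le s\le t\le T$ and all $y$,*
$$
c_0e^{-C(t-s)}\le\exp\int_s^t\sigma(y,t')\,dt'\le Ce^{-c_0(t-s)},\tag{2.2}
$$
$$
c_0e^{-Ct}v_0\le v\le C,\qquad \|\theta\|_\infty+\|u\|_\infty^2+\|\log\theta\|_\infty^2\le C(1+D).\tag{2.3}
$$
*For $t\ge t_0>0$, the volume has a positive lower bound depending only on $M$ and $t_0$.*

*Proof.* We use the representation of [KS, Ji], as in [LL, Appendix A]. On a unit interval $I$, (2.1) and Jensen's inequality give
$$
c_0\le\int_Iv,\ \int_I\theta\le C,\qquad \int_I(u^2+|\log\theta|)\le C.\tag{2.4}
$$
With $\Pi(y,t)=\int_0^t\sigma\,ds$, the equation $v_t=v\sigma+\theta$ gives
$$
v=e^{\Pi}\Big(v_0+\int_0^te^{-\Pi}\theta\,ds\Big).\tag{2.5}
$$
Since $\Pi_y=u-u_0$, the oscillation of $\Pi$ on $I$ is bounded. Fix $y_0\in I$, and put $Y=e^{\Pi(y_0,\cdot)}$ and $\Upsilon=1+\int_0^tY^{-1}ds$. Integrating (2.5) over $I$ gives $c_0\le Y\Upsilon\le C$. Hence $c_0\le\Upsilon'/\Upsilon\le C$. This proves (2.2) and the first inequality of (2.3).

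The oscillation of $z$ on $I$ is at most $(\int_Iv)^{1/2}D^{1/2}$, which gives the bound for $\log\theta$. By (2.2) and (2.5), $v\ge c_0\int_{t-t_0}^t\theta\,ds$ when $t_0\le\min\{t,1\}$. Jensen's inequality in time then gives the last assertion.

The oscillation of $\sqrt{\theta/\vartheta}$ on $I$ is at most $C(\int_Iv\theta)^{1/2}D^{1/2}$. Thus $\|\theta\|_\infty\le C(1+\|v\|_\infty D)$. Insert this in (2.5) and apply Gronwall's inequality to obtain $v\le C$. Finally, $\int_I|u_y|\le(\int_Iv\theta)^{1/2}D^{1/2}\le CD^{1/2}$ bounds $u$. ∎

The next two lemmas use the effective flux in the manner of [Ho, Li]. By (1.5),
$$
v\sigma_t+\gamma\sigma u_y=\sigma_{yy}-\gamma c\,h_y .\tag{2.6}
$$

**Lemma 2.2.** *For $t\ge t_0>0$, with constants that also depend on $t_0$,*
$$
c_0\le\theta\le C,\qquad \|Z\|+\|u_y\|+\|\theta_y\|\le C,\qquad \int_t^{\min\{t+1,T\}}\big(\|u_t\|^2+\|\theta_t\|^2+\|\sigma\|_\infty^2\big)\,ds\le C .
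$$

*Proof.* Let $t_0\le1$. Choose $s\in[t-t_0/2,t-t_0/4]$ with $D(s)\le4M/t_0$. By Lemma 2.1, $v$ lies between positive constants on $[s,t]$, so $\|\phi\|\le C$ there. At time $s$, also $\theta$ lies between positive constants and $\|(\zeta,\Sigma,h)\|\le C$.

Test (2.6) by $\Sigma$. The terms containing $u_y$ combine to
$$
\int u_y\big[(\tfrac12-\gamma)\Sigma^2+\gamma\Sigma\big]=-\int u\big[(1-2\gamma)\Sigma+\gamma\big]\Sigma_y .
$$
Test the temperature equation by $\zeta$, using $u_y=v\Sigma+\zeta-\phi$. By (2.3), these two tests give
$$
\frac d{dt}\int v\Sigma^2+\|\Sigma_y\|^2\le C\|h\|^2+C(1+D)(1+\|\Sigma\|^2),
$$
$$
\frac d{dt}\|\zeta\|^2+c_0\|h\|^2\le C(1+D)(1+\|\Sigma\|^2+\|\zeta\|^2).
$$
Gronwall's inequality bounds $\|(\Sigma,\zeta,u_y)\|$ on $[s,t]$, together with $\int_s^t\|\Sigma_y\|^2$. Recall that $\Sigma_y=u_t$.

Testing the temperature equation by $\theta_t$ gives
$$
c_v\|\theta_t\|^2+\frac\kappa2\frac d{dt}\int vh^2=-\frac\kappa2\int u_yh^2+\int\sigma u_y\theta_t .
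$$
Here $\|u_y\|_\infty+\|\sigma u_y\|^2\le C(1+D+\|\Sigma_y\|^2)$ is integrable on $[s,t]$. This bounds $\|h\|$ and $\int_s^t\|\theta_t\|^2$, and hence $\|\theta\|_\infty$. The lower bound follows from $c_v\theta_t-\kappa h_y\ge-\theta^2/(4v)$ and the maximum principle. ∎

**Lemma 2.3.** *Let $t\ge2$ and $\chi=e^{-|y-y_0|}$. Let $(v_1,u_1,\theta_1)$ be a constant state with $v_1,\theta_1\in[\frac12,2]$, and put $\widetilde Z=(v-v_1,u-u_1,\theta-\theta_1)$. Then*
$$
\int\chi(u_y^2+\theta_y^2)(t)+\int_{t-1/2}^t\!\int\chi(u_t^2+\theta_t^2)\le C\sup_{[t-1,t]}\int\chi|\widetilde Z|^2 .
$$

*Proof.* Put $\widetilde\sigma=\sigma+\theta_1/v_1=u_y/v+O(|\widetilde Z|)$. Test the last two equations of (1.5) by $\chi(u-u_1)$ and $\chi(\theta-\theta_1)$. Since $|\chi'|\le\chi$ and $\int_{t-1}^t\|\sigma\|_\infty^2\le C$, this bounds $\int_{t-1}^t\int\chi(\widetilde\sigma^2+h^2)$ by the right side.

Testing (2.6) by $\chi\widetilde\sigma$ and the temperature equation by $\chi\theta_t$ gives
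$$
\frac d{dt}\int\chi v(\widetilde\sigma^2+h^2)+c_0\int\chi(u_t^2+\theta_t^2)\le C(1+\|\sigma\|_\infty^2)\int\chi(\widetilde\sigma^2+h^2+|\widetilde Z|^2).
$$
Apply Gronwall's inequality from a time in $[t-1,t-\frac12]$ at which $\int\chi(\widetilde\sigma^2+h^2)$ is at most its average over that interval. ∎

### 2.2. Finite differences of the volume

For $t\ge1$ put $w=\log(v/V)$, $\Delta_rf=f(\cdot+r)-f$ and $\psi^r(y)=\int_y^{y+r}\psi$. We have
$$
w_t=\frac{u_y}v-\frac{U_y}V,\qquad \psi_t=\Big(w_t-p+(1-c)\frac{U_y}V\Big)_y,\qquad p=e^{z-w}.
$$
Hence, with a coefficient $\widetilde p\in[c_0,C]$,
$$
(\Delta_rw-\psi^r)_t+\widetilde p\,\Delta_rw=\widetilde p\,\Delta_rz-(1-c)\Delta_r(U_y/V).\tag{2.7}
$$

**Lemma 2.4.** *For $|r|\le4$, $\int_1^T\|\Delta_rw\|^2dt\le C$. For every $r$, and $L>0$ with $t-L\ge1$,*
$$
|\Delta_rw(y,t)|\le C(1+|r|)e^{-c_0L}\|Z(t-L)\|_\infty+C\sup_{[t-L,t]}\big(|\Delta_rz|+|\psi^r|\big)(y,\cdot)+\frac C{t-L}.\tag{2.8}
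$$

*Proof.* Multiply (2.7) by $\Delta_rw$ and use
$$
\Big|\int\psi^r\Delta_rw_t\Big|\le r^2\|w_t\|\,\|\psi_y\| .
$$
This gives
$$
\frac d{dt}\int\Big(\frac12(\Delta_rw)^2-\psi^r\Delta_rw\Big)+c_0\|\Delta_rw\|^2\le C(D+\tau^{-3/2}),
$$
which proves the first assertion. For (2.8), solve (2.7) as a damped ordinary differential equation for $\Delta_rw-\psi^r$. ∎

**Lemma 2.5.** *For every $\epsilon>0$ there are $L\ge1$ and $\eta_0>0$, depending only on $\epsilon$ and $M$, such that $t\ge2L$ and $\int_{t-L}^tD\le\eta_0$ imply $\|Z(t)\|_\infty\le\epsilon$.*

*Proof.* By Lemma 2.2, $(\psi,\zeta)$ is uniformly Hölder continuous in time with values in $L^\infty$, and $\|(\psi,\zeta)\|_\infty^4\le C(D+\tau^{-1})$. Thus $\epsilon_1=\sup_{[t-L,t]}\|(\psi,\zeta)\|_\infty$ is as small as we wish when $L$ is large and $\eta_0$ is small. Average (2.8) over $0<r<r_0$, with $r_0\ge1$, and use $\|w\|\le C$:
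$$
\|w(t)\|_\infty\le Cr_0^{-1/2}+Cr_0(e^{-c_0L}+\epsilon_1)+C/L .
$$
Choose $r_0$ first, and then $L$ and $\eta_0$. ∎

## 3. Characteristic estimates and the global solution

### 3.1. Averaged characteristic variables

Put $e=\zeta+\frac{\gamma-1}2u^2$ and $\mathsf Z=(\phi,\psi,e)$. The conservation laws read $\mathsf Z_t=\mathsf j_y$, where
$$
\mathsf j=\Big(\psi,\ \ \Sigma-\frac{cU_y}V,\ \ \gamma(ch-U)-(\gamma-1)\psi+(\gamma-1)\Sigma u\Big).
$$
Define the potential $\Psi$ by $\Psi_y=\mathsf Z$, $\Psi_t=\mathsf j$ and $\Psi(0,0)=0$. Its first component is $X-\bar X$.

Let $t\ge1$, so that the solution stays in a fixed compact set of states. With $\varpi=(e-\phi-\frac{\gamma-1}2\psi^2)/v$,
$$
\mathsf j=\big(\psi,-\varpi,-(\gamma-1)(1+\varpi)\psi\big)+V^{-1}(0,\psi_y,\gamma c\,e_y)+\mathsf R,
$$
$$
|\mathsf R|\le C(|\mathsf Z|+\delta g)(|\psi_y|+|e_y|+\delta g)+C\delta g^2.\tag{3.1}
$$

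We use the coordinate $\xi=\int_0^y\sqrt V\,dy'$. The time derivative at fixed $y$ is $D_t=\partial_t+\xi_t\partial_\xi$, and
$$
|\xi_t|\le C\delta\tau^{-1/2},\qquad |\partial_\xi\xi_t|\le C\delta g^2 .
$$
The families are indexed by $i\in\{-,0,+\}$. Define a matrix $\mathsf T(V)$ by
$$
(\mathsf Ta)_\pm=V^{-1/4}(a_3-a_1)\pm\sqrt\gamma\,V^{1/4}a_2,\qquad(\mathsf Ta)_0=(\gamma-1)a_1+a_3,
$$
and put $\mathsf q=V^{-1/2}\mathsf T\mathsf Z$, $\mathsf P=\mathsf T\Psi$ and $\mathsf J=\mathsf T\mathsf j$. The matrix $\Gamma=\mathsf T_\xi\mathsf T^{-1}$ is given by
$$
(\Gamma a)_\pm=\beta a_\mp,\qquad(\Gamma a)_0=0,\qquad\beta=-\frac{V_\xi}{4V}.
$$
Then
$$
\mathsf P_\xi=\mathsf q+\Gamma\mathsf P,\qquad D_t\mathsf P=\mathsf J+O(\delta g^2|\mathsf P|),\qquad D_t\mathsf q=\mathsf J_\xi-\Gamma\mathsf J+O(\delta g^2|\mathsf q|),\tag{3.2}
$$
$$
\mathsf J=-\Lambda\mathsf q-N(V,\mathsf q)+b(V)\mathsf q_\xi+\mathsf R',\tag{3.3}
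$$
where $\mathsf R'$ satisfies the bound (3.1).

In (3.3), $\Lambda=\operatorname{diag}(\lambda_i)$ with $\lambda_\pm=\pm\sqrt\gamma$ and $\lambda_0=0$. The matrix $b=\mathsf T\operatorname{diag}(0,1,\gamma c)\mathsf T^{-1}$ has the constant diagonal entries
$$
d_\pm=\tfrac12\big(1+(\gamma-1)c\big),\qquad d_0=c .
$$
The nonlinearity is $N=\mathsf T\big(0,\ \varpi-(e-\phi)/V,\ (\gamma-1)\varpi\psi\big)$. We extend $1/v$ smoothly outside the range of the solution, so that $N$ is smooth for all $\mathsf q$. The formulas
$$
e-\phi=\tfrac12V^{3/4}(\mathsf q_++\mathsf q_-),\qquad \psi=\frac{V^{1/4}}{2\sqrt\gamma}(\mathsf q_+-\mathsf q_-),\qquad \gamma\phi=V^{1/2}\mathsf q_0-(e-\phi)
$$
give the following two properties.

- **(N1)** Each $N_i$ is a sum of terms $\alpha(V,q)q_jq_l$ with $\alpha$ smooth and $j\ne0$. In $N_0$, also $l\neq0$.
- **(N2)** The quadratic part of $N_0$ is $\frac{\gamma-1}{4\sqrt\gamma}(q_+^2-q_-^2)$. The coefficient of $q_\pm^2$ in the quadratic part of $N_\pm$ is $\pm\frac{\gamma+1}{8\sqrt\gamma}V^{-1/4}$.

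Fix $\varphi\in C_c^\infty(-1,1)$ with integral one. Let $q,P,J$ be the convolutions of $\mathsf q,\mathsf P,\mathsf J$ with $\varphi$ in $\xi$. With $I=(\xi-1,\xi+1)$, put
$$
\omega(\xi,t)^2=\int_I\!\int_I|\mathsf q(\xi')-\mathsf q(\xi'')|^2\,d\xi'd\xi''+\int_I(\psi_y^2+e_y^2)\,d\xi',
$$
$$
\mathcal R=(|q|+\omega)(\omega+\delta g)+\delta g^2,\qquad m=\omega+|q|^3+\delta g|q|+\delta g^2 .
$$
By Lemma 2.2, $|q|+\|q\|+\omega\le C$, so $\mathcal R\le Cm$. Moreover,
$$
\|\mathsf q-q(\xi)\|_{L^2(I)}+|q_\xi|+|q_{\xi\xi}|\le C\omega .
$$

Convolve (3.3) with $\varphi$ and with $\varphi'$. On $I$, freeze $V$ at $\xi$ and compare $\mathsf q$ with $q(\xi)$; in the term $b\mathsf q_\xi$, integrate by parts first. This gives
$$
J=-\Lambda q-N(V,q)+bq_\xi+O(\mathcal R),\qquad J_\xi=-\Lambda q_\xi+bq_{\xi\xi}+O(\mathcal R).\tag{3.4}
$$
The commutator of $D_t$ with the convolution, applied to $f$, is $O(\delta g^2\|f\|_{L^1(I)})$. Also $|b\mathsf q_\xi|\le C(|\psi_y|+|e_y|+\delta g|\mathsf q|)$. Hence (3.2) and (N1) give
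$$
D_tq_i=\partial_\xi J_i+O\big(\delta g^2(|q|+\omega)\big)+\mathbf 1_{i\ne0}\,O\big(\delta g(|q_+|+|q_-|+m)\big).\tag{3.5}
$$

### 3.2. Energy balances of the three families

Let $q'$ denote the two components of $q$ other than $q_i$. Write $N_i=N_i^a+N_i^b+N_i^c$, where $N_i^a=N_i|_{q'=0}$ and $N_i^c=N_i|_{q_i=0}$. Then $|N_i^b|\le C|q_i||q'|$. By (N1), $N_0^a=0$ and $|N_0^b|\le C|q_0||q'|^2$.

Multiply (3.5) by $2q_i$ and use the first formula of (3.4).

- The term $q_i\partial_\xi N_i^a$ is the derivative of a function of order $|q_i|^3$, up to $O(\delta g|q_i|^3)$.
- In the terms with $N_i^b$, $bq_\xi$ and $O(\mathcal R)$, move the derivative onto $q_i$.
- The term $q_i\partial_\xi N_i^c$ is $O\big(\omega|q_i||q'|+\delta g(q_+^2+q_-^2)\big)$.

We obtain
$$
\partial_tq_i^2+\partial_\xi(\xi_tq_i^2+F_i)=S_i,\tag{3.6}
$$
where, by Young's inequality,
$$
|F_i-\lambda_iq_i^2|\le\tfrac14|\lambda_i|q_i^2+Cm|q_i|,\qquad
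|S_i|\le C\big(m^2+\omega|q_i||q'|+\delta g(q_+^2+q_-^2)+\delta g^2q_0^2\big).\tag{3.7}
$$

**Lemma 3.1.** *One has*
$$
\int_1^T\Big(\|\omega\|_\infty^2+\|q\|_\infty^4+\|m\|^2+\sum_i\|S_i\|_{L^1}+\|gZ\|^2\Big)dt\le C .
$$

*Proof.* Put $d(t)=\|(\psi_y,e_y)\|^2+\int_{|r|\le4}\|\Delta_r\mathsf q\|^2dr$. Then
$$
\|\omega\|^2+\|\omega\|_\infty^2+\|q\|_\infty^4+\int|q|^6\le Cd .
$$
The following quantities, with time integrals over $(1,T)$, are finite:
$$
\mathcal M=\int(d+\|m\|^2),\qquad \mathcal S=\sum_i\iint|S_i|,\qquad \mathcal X=\sum_{i\neq j}\iint q_i^2q_j^2,
$$
$$
\mathcal Y=\iint\big[g(q_+^2+q_-^2)+g^2q_0^2\big].
$$
The vector $\mathsf q$ is a smooth function of $(V,w,z,\psi,U)$ that vanishes when $w=z=\psi=U=0$. Hence (2.1) and Lemma 2.4 give $\int d\le C+C\delta^2\int\|gZ\|^2$. Also
$$
\|gZ\|^2\le C(\|gq\|^2+d+\tau^{-3/2}).\tag{3.8}
$$
Together with (3.7), this yields
$$
\mathcal M\le C(1+\delta\mathcal Y),\qquad \mathcal S\le C\big(\mathcal M+\sqrt{\mathcal M\mathcal X}+\delta\mathcal Y\big).\tag{3.9}
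$$

*Interactions.* For $\lambda_j>\lambda_i$, the functional $\int q_j^2(\xi)\int_\xi^\infty q_i^2$ is bounded. By (3.6), its derivative is
$$
\int(q_j^2F_i-q_i^2F_j)+O(\|S_i\|_{L^1}+\|S_j\|_{L^1}).
$$
Since $\lambda_j-\lambda_i=|\lambda_i|+|\lambda_j|\ge1$, the first integrand is at most $-\frac12q_i^2q_j^2+Cm^2$. Thus $\mathcal X\le C(1+\mathcal S+\mathcal M)$.

*Weighted bounds.* The following argument is in the spirit of [HLM]. Let $G=\arctan\varsigma$. Then $G_\xi=V^{-1/2}g$ and, for each $\epsilon>0$,
$$
|D_tG|+|G_{\xi\xi}|\le\epsilon g+C_\epsilon\tau^{-3/2}.\tag{3.10}
$$
Testing (3.6) for $i=\pm$ by $G$ bounds $\iint gq_\pm^2$ by $C(1+\mathcal S+\mathcal M)$.

For $i=0$, test by $G_0=\varsigma^2/(1+\varsigma^2)$. Here $D_tG_0=-\varsigma^2g^2$ and $|\partial_\xi G_0|\le C|\varsigma|g$, so the same bound holds for $\iint\varsigma^2g^2q_0^2$. Poincaré's inequality gives
$$
\int_{|\varsigma|\le1}\tau^{-1}q_0^2\le C\int_{1\le|\varsigma|\le2}\tau^{-1}q_0^2+C\|\partial_\xi q_0\|^2 .
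$$
Therefore $\mathcal X+\mathcal Y\le C(1+\mathcal S+\mathcal M)$.

With (3.9), this gives $\mathcal M+\mathcal S+\mathcal X+\mathcal Y\le C(1+\delta\mathcal Y)$. Take $\delta$ small and use (3.8). ∎

### 3.3. Global existence

**Proposition 3.2.** *There is $M=C_*(1+A)$ such that, for $\delta$ small in terms of $A$, the strong solution is global and satisfies (2.1) for every $T$.*

*Proof.* Put $\eta=\frac12u^2+\vartheta\Phi(v/\vartheta)+c_v\vartheta\Phi(\theta/\vartheta)$. The equations give, for $t\ne1$,
$$
\frac d{dt}\int\eta+\int\vartheta\Big(\frac{u_y^2}{v\theta}+\kappa\frac{z_y^2}v\Big)=-\kappa\int\frac{\vartheta_yz_y}v-\int\vartheta_t(c_pz-\log p).\tag{3.11}
$$
We may exchange the references $\theta^\sharp$, $\vartheta$ and $V$ for $t\le1$ by using
$$
\Phi(a/a_1)\le C_*\Phi(a/a_2)+C_*|a_1-a_2|^2,\qquad a_1,a_2\in[\tfrac12,2].
$$

Assume (2.1). For $t<1$ we have $\vartheta_t=0$, $|\vartheta_y|\le C\delta v_0\mathbf 1_{(0,1)}$ and $v\ge c_0v_0$. Hence $\int\vartheta_y^2/v\le C\delta^2$, and
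$$
\mathcal E(t)+\int_0^tD\le C_*(1+A)+C\delta^2\qquad(t\le1).
$$

For $t\ge1$, subtract from (3.11) the identity
$$
\frac d{dt}\int uU=-\int U_y\Sigma+\int uU_t .
$$
The right side becomes
$$
\kappa\int\frac{V_yz_y\phi}{vV}-\int U_y\Phi(p)+\int\frac{U_yu_y}v-\int uU_t .
$$
By (1.4), this is at most half the dissipation plus $C\delta(\|gZ\|^2+\tau^{-5/4})$. Since $|\int uU|\le C\delta$, Lemma 3.1 gives
$$
\mathcal E(t)+\int_0^tD\le C_*(1+A)+C\delta .
$$
Choose $M=4C_*(1+A)$, and then $\delta$ so small that the right side is at most $M/2$. By continuity, (2.1) holds throughout the existence interval.

To continue the solution, allow constants to depend on $\|Z(0)\|_{H^1}$ and the initial infima. The proof of Lemma 2.2 can then start at $s=0$. The equation
$$
(v_y/v-u)_t=p\,(\theta_y/\theta-v_y/v)
$$
bounds $\|v_y\|$ on finite intervals. Thus the local theory extends the solution to all times. ∎

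## 4. Potentials and decay

### 4.1. Bounded potentials

Put $L_i=D_t+\lambda_i\partial_\xi-d_i\partial_\xi^2$ and
$$
\Xi_i=P_i+\sum_{j\ne i}\frac{b_{ij}(V)}{\lambda_j-\lambda_i}\,q_j .
$$
Suppose that $\Psi(\cdot,0)$ is bounded. Then $K_T=\sup_{[1,T]}\|\mathsf P\|_\infty$ is finite, because $\mathsf j\in L^2(0,T;L^\infty)$. By (3.2),
$$
D_tP=J+O(\delta g^2K_T),\qquad P_\xi=q+\Gamma P+O(\delta g^2K_T),\qquad P_{\xi\xi}=q_\xi+O(\mathcal R+\delta g^2K_T).\tag{4.1}
$$
For $i=0$, $\partial_\xi P_0=q_0$ exactly. By (3.4) and (3.5),
$$
L_iq_j=(\lambda_i-\lambda_j)\partial_\xi q_j+(bq_{\xi\xi})_j-d_i\partial_\xi^2q_j+O(\mathcal R).
$$
The sum in $\Xi_i$ therefore cancels the off-diagonal viscous terms of $J_i$, and
$$
L_i\Xi_i=-N_i(V,q)+\lambda_i(\Gamma P)_i+\partial_\xi^2H_i+O(\mathcal R+\delta g^2K_T),\tag{4.2}
$$
$$
\partial_\xi\Xi_i=q_i+O(\omega+\delta g|q|)+\mathbf 1_{i\neq0}\,O(\delta gK_T).\tag{4.3}
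$$
Here $H_i$ is linear in $q$, with coefficients that are smooth in $V$. In particular,
$$
|\partial_\xi H_i|+|\partial_\xi^2H_i|\le C(\omega+\delta g|q|).
$$

**Lemma 4.1.** *For $\delta$ small in terms of $M$ only,*
$$
\sup_{t\ge0}\|\Psi(t)\|_\infty\le C(1+\|\Psi(0)\|_\infty).
$$

*Proof.* For $t\le1$ and a unit interval $I$, (2.3) and (2.4) give $\int_Iv|\mathsf j|\le C(1+D)$. Since $v\ge c_0v_0$,
$$
\int_Iv_0|\Psi(t)-\Psi(0)|\le C .
$$
Also $\int_Iv_0\ge c_0$, and the oscillation of $\Psi$ on $I$ is bounded. This proves the estimate for $t\le1$.

For $t\ge1$, let $\upsilon_i$ solve
$$
L_i\upsilon_i+\tfrac12(\partial_\xi\xi_t)\upsilon_i=\partial_\xi^2H_i,\qquad\upsilon_i(1)=0 .
$$
Testing by $\upsilon_i$ gives
$$
\tfrac12\frac d{dt}\|\upsilon_i\|^2+d_i\|\partial_\xi\upsilon_i\|^2=-\int\partial_\xi\upsilon_i\,\partial_\xi H_i .
$$
Test also by $-\partial_\xi^2\upsilon_i$ and use Lemma 3.1. We obtain $|\upsilon_i|\le C$ and $\int_1^T\|\partial_\xi\upsilon_i\|_\infty^2\,dt\le C$. Consequently
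$$
k(t)=\tau^{-3/2}+\|\omega\|_\infty^2+\|q\|_\infty^4+\sum_i\big(\|S_i\|_{L^1}+\|\partial_\xi\upsilon_i\|_\infty^2\big)
$$
satisfies $\int_1^Tk\,dt\le C$.

Put $f_i=\Xi_i-\upsilon_i$, $\mu_\pm=g$ and $\mu_0=g^2$. By (N1), the terms $N_i$ and $\mathcal R$ in (4.2) are bounded as follows:
$$
|N_\pm|+\mathcal R\le C(|q|^2+\omega^2+g^2),
$$
$$
|N_0|+\mathcal R\le C|q_0|(\omega+\delta g)+C(q_+^2+q_-^2+\omega^2+g^2).
$$
Use (4.3) to replace one factor $q_i$ by $\partial_\xi f_i$. This gives
$$
|L_if_i|\le a_i|\partial_\xi f_i|+C\sum_{j\ne i}q_j^2+Ck+C(1+\delta K_T)\mu_i,\tag{4.4}
$$
with the bounded coefficients $a_\pm=C|q|$ and $a_0=C(\omega+\delta g)$.

We construct barriers for the superadditive operator $\mathcal L_if=L_if-a_i|f_\xi|$. Put
$$
B_\pm=\pm G,\qquad B_0=(\ell_0+\varsigma^2)^{-1},\qquad \ell_0=1+8c .
$$
We claim that
$$
\mathcal L_iB_i\ge c_0\mu_i-Ck.\tag{4.5}
$$
For $i=\pm$, this follows from (3.10) and $|q|g\le\epsilon g+C_\epsilon|q|^4$. For $i=0$, since $V\ge3/4$,
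$$
D_tB_0-\frac cV\partial_y^2B_0=\frac{\varsigma^2(\ell_0+\varsigma^2)+cV^{-1}(2\ell_0-6\varsigma^2)}{\tau(\ell_0+\varsigma^2)^3}\ge c_0g^2 .
$$
The remaining terms are $O((\omega+\delta g)g)$, and (4.5) follows for small $\delta$.

For $j\ne i$, put $\mathcal I_{ij}=\operatorname{sgn}(\lambda_i-\lambda_j)\int_{-\infty}^\xi q_j^2$, which is bounded. By (3.6),
$$
L_i\int_{-\infty}^\xi q_j^2=\lambda_iq_j^2-F_j-2d_iq_j\partial_\xi q_j+O(k).
$$
We have $|\lambda_i-\lambda_j|-\frac14|\lambda_j|\ge\frac34$ and $m^2+a_i^2q_j^2\le C(k+g^2)$. Thus (3.7) yields
$$
\mathcal L_i\mathcal I_{ij}\ge\tfrac12q_j^2-C(k+\mu_i).\tag{4.6}
$$

Choose $C_1$, $C_2$ and $C_3$ large, in this order, and put
$$
W_i=C_1\sum_{j\neq i}\mathcal I_{ij}+C_2(1+\delta K_T)\Big(B_i+C_3\int_1^tk\,ds\Big).
$$
Then $|W_i|\le C(1+\delta K_T)$. By (4.4)–(4.6),
$$
L_i(\pm f_i-W_i)\le a_i|\partial_\xi(\pm f_i-W_i)| .
$$
The maximum principle for bounded functions gives $|f_i|\le\|f_i(1)\|_\infty+C(1+\delta K_T)$. Since $|\mathsf P_i-f_i|\le C(1+\delta K_T)$ and $|f_i(1)|\le C(1+\|\mathsf P(1)\|_\infty)$,
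$$
K_T\le C(1+\|\mathsf P(1)\|_\infty)+C\delta K_T .
$$
The last term is absorbed when $C\delta\le\frac12$. ∎

### 4.2. A Liouville argument at unit scale

From now on, $\delta$ lies below the thresholds of Proposition 3.2 and Lemma 4.1. In a sequence of solutions, both the data and $\delta$ may vary, while $A$ is fixed.

**Lemma 4.2.** *Consider a sequence of solutions and numbers $a_n\to0$, $L_n\to\infty$, $t_n\ge2L_n$ with $a_n^2t_n\to\infty$. If $\|Z\|_\infty\le a_n$ on $[t_n-L_n,t_n]$, then*
$$
\sup_\xi\big(\omega+|\mathsf q-q|\big)(\xi,t_n)=o(a_n).
$$

*Proof.* Take any points $y_n$, and put $V_n=V(y_n,t_n)$ and
$$
W^n(y,t)=a_n^{-1}\big[(v,u,\theta)(y_n+y,t_n+t)-(V_n,0,V_n)\big].
$$
By (1.4) and $t_n^{-1/2}=o(a_n)$, we have $|W^n|\le1+o(1)(1+|y|+|t|)$ for $-L_n\le t\le0$.

By Lemma 2.3, $W_2^n$ and $W_3^n$ are locally equicontinuous and locally bounded in $H^1$. By (2.8), with $L$ large and then $r$ small, $W_1^n$ is asymptotically equicontinuous in $y$. The equation $\partial_tW_1^n=\partial_yW_2^n$ gives the same property in $t$. Along a subsequence, therefore, $V_n\to V_\infty$ and $W^n\to W$ locally uniformly on $\mathbb R\times(-\infty,0]$. The limit is bounded and solves
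$$
W_{1,t}=W_{2,y},\qquad V_\infty W_{2,t}=(W_{2,y}+W_1-W_3)_y,\qquad c_vW_{3,t}=\frac\kappa{V_\infty}W_{3,yy}-W_{2,y}.
$$

At a nonzero frequency, every eigenvalue of this system has negative real part. Otherwise the energy identity for $|\hat W_1|^2+V_\infty|\hat W_2|^2+c_v|\hat W_3|^2$ would force $\hat W_2=\hat W_3=0$, and the second equation would give $\hat W_1=0$. Consequently, if a function has Fourier transform in $C_c^\infty(\mathbb R\setminus\{0\})$, its adjoint evolution tends to zero in $L^1$. Pair this evolution with $W$ and let the initial time tend to $-\infty$. It follows that $\hat W(t)$ is supported at the origin. Since $W$ is bounded, it is independent of $y$, and the equations show that it is constant.

This controls the oscillation of $\mathsf q$ near $y_n$ by $o(a_n)$. Apply Lemma 2.3 again, now with the constant state $(V_n,0,V_n)+a_nW$. The local $L^2$ norms of $u_y$ and $\theta_y$ at time $t_n$ are then $o(a_n)$. The points $y_n$ were arbitrary, so the lemma follows. ∎

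### 4.3. A Liouville argument at the diffusive scale

**Lemma 4.3.** *Suppose that $\|\Psi(0)\|_\infty\le K$. There are $\epsilon\in(0,1)$ and $n_0\ge1$, depending only on $A$ and $K$, with the following property. If $0<a\le\epsilon$, $t\ge2n_0a^{-2}$ and $\|Z\|_\infty\le a$ on $[t-n_0a^{-2},t]$, then $\|Z(t)\|_\infty\le a/2$.*

*Proof.* Otherwise there are solutions and numbers $a=a_n\le1/n$, $t_n\ge2na^{-2}$, such that
$$
\|Z\|_\infty\le a\ \text{ on }[t_n-na^{-2},t_n],\qquad \|Z(t_n)\|_\infty>a/2 .
$$
In this proof constants may depend on $K$. Put $\ell=n/(2a^2)\le a^{-3}$, and work on $[t_n-\ell,t_n]$. By Lemmas 4.1 and 4.2, uniformly there,
$$
|P|\le C,\qquad |q|\le Ca,\qquad \omega+|\mathsf q-q|+g+|\xi_t|=o(a).
$$
With the constant-coefficient operator $L_i^0=\partial_t+\lambda_i\partial_\xi-d_i\partial_\xi^2$, (4.2) and (4.3) become
$$
L_i^0\Xi_i=-N_i(V,q)+\lambda_i(\Gamma P)_i+\partial_\xi^2H_i+o(a^2),\qquad \partial_\xi\Xi_i=q_i+o(a).
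$$

*Step 1: removal of the linear terms.* Let $\mathcal T_if$ be the solution of $L_i^0(\cdot)=f$ that vanishes at time $t_n-\ell$. We have $H_i=O(a)$ and $\partial_\xi^2H_i=o(a)$. The heat kernel bounds give
$$
|\mathcal T_i\partial_\xi^2H_i|\le Ca(1+\log\ell)\le C,
$$
$$
|\partial_\xi\mathcal T_i\partial_\xi^2H_i|\le C\int_0^\infty\min\{o(a)s^{-1/2},\,as^{-3/2}\}\,ds=o(a).
$$

Now let $i=\pm$ and $j=\mp$. By (3.10), comparison with $\pm G$ gives $\mathcal T_ig\le C$. Hence $|\mathcal T_i(\beta P_j)|\le C$. By (3.4) and (4.1),
$$
\partial_\xi(\beta P_j)=\beta q_j+o(a)g,\qquad L_i^0(\beta P_j)=(\lambda_i-\lambda_j)\beta q_j+o(a)g .
$$
Since $\beta P_j=o(a)$, the second identity gives $\mathcal T_i(\beta q_j)=o(a)$. The first then gives $\partial_\xi\mathcal T_i(\beta P_j)=o(a)$.

Subtracting these terms from $\Xi_i$, we obtain functions $\widehat\Xi_i$ with
$$
|\widehat\Xi_i|\le C,\qquad \partial_\xi\widehat\Xi_i=q_i+o(a),\qquad L_i^0\widehat\Xi_i=-N_i(V,q)+o(a^2).\tag{4.7}
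$$

*Step 2: rescaling and averaging.* Take any base points $(\xi_n,t_n')$ with $t_n-\ell/2\le t_n'\le t_n$. The frame of family $i$ consists of the variables $(x,s)$ defined by
$$
\xi=\xi_n+x/a+\lambda_is/a^2,\qquad t=t_n'+s/a^2,\qquad -n/4<s\le0 .
$$
In this frame, $\widehat\Xi_i$ is bounded and solves a heat equation with bounded right side. By interior estimates, $\partial_x\widehat\Xi_i=q_i/a+o(1)$ is uniformly Hölder continuous. Along a subsequence, $\widehat\Xi_i$ and $\partial_x\widehat\Xi_i$ converge locally uniformly on $\mathbb R\times(-\infty,0]$. The limit $\mathfrak q$ of $q_i/a$ is bounded and has a bounded primitive in $x$.

The same Hölder bound, in the frame of family $j$, gives
$$
q_j(\xi+\lambda_jr,t+r)-q_j(\xi,t)=o(a)\qquad\text{for }|r|\le C/a .
$$
Under this shift, $V$ changes by $o(1)$. In the frame of a family $i\ne j$, the shift moves $x$ by $a(\lambda_j-\lambda_i)r$ and moves $s$ by $O(a)$.

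Consequently, for smooth $\alpha$, the weak-$*$ limits in frame $i$ of
$$
\alpha(V),\qquad \alpha(V)q_j/a,\qquad \alpha(V)q_j^2/a^2
$$
are independent of $x$. The second limit is zero, because $\alpha(V)q_j/a=\partial_x(\alpha(V)P_j)+o(1)$ and $P_j$ is bounded.

*Step 3: the contact family.* Let $i=0$. By (N2) and Step 2, the weak limit of $N_0/a^2$ is independent of $x$. Differentiating the limit of (4.7) gives $\mathfrak q_s=c\,\mathfrak q_{xx}$. A bounded solution of the heat equation on $\mathbb R\times(-\infty,0]$ is constant, and the bounded primitive forces $\mathfrak q=0$. Since the base points were arbitrary,
$$
q_0=o(a)\quad\text{uniformly on }[t_n-\ell/2,t_n].
$$

*Step 4: the acoustic families.* Let $i=\pm$, $j=\mp$ and $t_n'=t_n$. Consider the quadratic terms of $N_i/a^2$.

- Those containing $q_0$ tend to zero by Step 3.
- The term with $q_iq_j$ tends weakly to zero by Step 2.
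- The term with $q_j^2$ has a weak limit independent of $x$.

By (N2), the limit therefore satisfies
$$
\mathfrak q_s+k_i(s)(\mathfrak q^2)_x=d_i\mathfrak q_{xx},\qquad c_0\le\pm k_i(s)\le C .
$$
The bounded function $\mathfrak q$ has bounded derivatives in $x$ by parabolic smoothing. We use Oleinik's one-sided estimate. The function $\mathfrak w=\pm\mathfrak q_x$ satisfies
$$
\mathfrak w_s+2k_i\mathfrak q\mathfrak w_x-d_i\mathfrak w_{xx}\le-2c_0\mathfrak w^2 .
$$
Hence $\mathfrak w(x,s)\le1/(2c_0(s-s_0))$ for every $s_0<s$. Letting $s_0\to-\infty$ shows that $\mathfrak q$ is monotone in $x$. A monotone function with a bounded primitive vanishes, so $\mathfrak q=0$.

We have shown that $\|q(t_n)\|_\infty=o(a)$. Since $|Z|\le C(|\mathsf q|+g^2)$ and $\mathsf q-q=o(a)$, this contradicts $\|Z(t_n)\|_\infty>a/2$. ∎

**Proposition 4.4.** *If $\|\Psi(0)\|_\infty\le K$, then $\|Z(t)\|_\infty\le C(A,K)\,t^{-1/2}$ for $t\ge1$.*

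*Proof.* Take $\epsilon,n_0$ from Lemma 4.3. Take $L,\eta_0$ from Lemma 2.5, applied with $\epsilon/2$. Consider consecutive intervals of length $L+n_0\epsilon^{-2}$, starting at $2L+2n_0\epsilon^{-2}$. By (2.1), one of the first $\lfloor M/\eta_0\rfloor+1$ intervals has $\int D\le\eta_0$. Its right endpoint $T_1$ satisfies $2n_0\epsilon^{-2}\le T_1\le C(A,K)$, and
$$
\|Z\|_\infty\le\epsilon/2\quad\text{on }[T_1-n_0\epsilon^{-2},T_1].
$$

Put $a(t)=\epsilon\sqrt{T_1/t}$. Suppose that $t>T_1$ is the first time at which $\|Z(t)\|_\infty=\frac23a(t)$. The interval $[t-n_0a(t)^{-2},t]$ lies in $[t/2,t]$ and begins after $T_1-n_0\epsilon^{-2}$. On it,
$$
\|Z\|_\infty\le\tfrac23\sqrt2\,a(t)\le a(t).
$$
Lemma 4.3 gives $\|Z(t)\|_\infty\le\frac12a(t)$, a contradiction. Thus $\|Z(t)\|_\infty\le a(t)$ for $t\ge T_1$. Lemmas 2.1 and 2.2 cover $[1,T_1]$. ∎

## 5. Proof of the main theorem

*Proof of Theorem 1.1.* By (1.2), the mass label is a homeomorphism of the line, and $v_0\le A$. Changing variables gives
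$$
\|\Psi(0)\|_\infty\le C_*(K_0+A).
$$

*Strong solutions.* If the initial perturbation lies in $H^1$ and $\inf\theta_0>0$, then $Z(0)\in H^1$. Proposition 3.2 gives the global strong solution, and Lemmas 2.1, 2.2 and 2.5 give (i).

Suppose that $K_0\le K$. Proposition 4.4 gives the rate in mass coordinates, and Lemma 4.1 gives
$$
|X-\bar X|=|\Psi_1|\le C(A,K).\tag{5.1}
$$
Since $|\partial_x\bar Q|\le C_*\tau^{-1/2}$, evaluating $\bar Q$ at $X(y,t)$ instead of $\bar X(y,t)$ costs $C(A,K)\tau^{-1/2}$. Also $p-1=(\zeta-\phi)/v$. This proves (1.3).

*Approximation of general data.* Mollify $(v_0,u_0,\theta_0)$ in the mass variable with nonnegative kernels of width $1/n$. The resulting perturbations lie in $H^1$, and $v_0^n\le A$. By Jensen's inequality, $v_0^n$ and $\theta_0^n$ have positive infima, and the entropies are at most $C_*(1+A)$. If $K_0\le K$, the initial potentials are bounded by $C(A,K)$.

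Fix $\delta_0(A)$ so that Proposition 3.2 and Lemma 4.1 apply with $A$ replaced by $C_*(1+A)$. The corresponding strong solutions then satisfy the estimates of Sections 2–4 uniformly in $n$.

*Compactness.* By Lemma 2.2, a subsequence of $(u^n,\theta^n)$ converges locally uniformly for $t>0$, and the spatial derivatives converge weakly. The functions $\Pi^n$ in (2.5) are locally bounded by (2.2). Moreover, $\Pi_y^n=u^n-u_0^n$ is bounded in $L^\infty_tL^2_y$, and $\Pi_t^n=\sigma^n$ is locally bounded in $L^2$ for $t>0$. Thus $\Pi^n$ also converges locally uniformly for $t>0$, along a further subsequence.

By (2.4), $\int_0^{t_0}\int_I\theta^n\le Ct_0$. Formula (2.5) therefore shows that $v^n(t)$ converges in $L^1_{\rm loc}$ for every $t>0$. These convergences allow passage to the limit in the three conservation laws.

Since $X_y^n\le C$ and $|X^n_t|\le C(1+(D^n)^{1/2})$, we may also assume that $X^n\to X$ locally uniformly on $t\ge0$. For $t>0$ the map $X(\cdot,t)$ is bi-Lipschitz, and it transforms the limit into a solution of (1.1).

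*Initial values.* For $\chi\in C_c^\infty(\mathbb R)$, each approximation satisfies
$$
\frac d{dt}\int\chi(X)\,dy=\int u\chi'(X)\,dy,
$$
$$
\frac d{dt}\int u\chi(X)\,dy=\int\big[(u^2+\theta)\chi'(X)+vu\chi''(X)\big]dy,
$$
$$
\frac d{dt}\int E\chi(X)\,dy=\int\big[(E+\theta)u\chi'(X)+v(\kappa\theta+\tfrac12u^2)\chi''(X)\big]dy .
$$
For $t\le1$, the integrands are supported in a fixed bounded interval. By (2.3) and (2.4), the right sides are at most $C_\chi(1+D^{1/2})$. The three moments are thus uniformly Hölder continuous up to $t=0$. Their initial values converge, so the limit attains the data in $\mathcal D'(\mathbb R)$.

*Large-time behavior.* The bounds of Lemmas 2.1 and 2.2 pass to the limit, as do $\int_1^\infty D\,dt\le C$ and equation (2.7). The proof of Lemma 2.5 uses only these facts. It therefore applies to the limit and gives $\|Z(t)\|_\infty\to0$, which completes (i).

If $K_0\le K$, Proposition 4.4 and (5.1) hold with constants independent of $n$. They pass to the limit and give (1.3) as before. ∎
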